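\documentclass[pra,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\g}{\mathfrak{g}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Complete control of chemical potentials by two Rabi fields\\ in ultracold fermionic mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which homogeneous states of an interacting lattice Fermi mixture can be prepared by Rabi couplings alone. A coupling of fixed phase acts as a difference of chemical potentials for the dressed states, but it conserves their populations and cannot imbalance an isolated gas. We prove that a uniform rf field and one Raman running wave, of fixed incommensurate wave vector, remove this limitation. For the Hubbard model with any nonzero interaction and in any dimension, a thermal state away from first-order transitions can be driven into a given translation-invariant state if and only if the density is unchanged and the entropy per site does not decrease. At half filling the target must also respect the pseudospin symmetry. The pulse sequence does not depend on the size of the system. As an application, any difference of chemical potentials can be imposed at the isentropic work cost, and the attainable populations are found in closed form. We finally extend the result to $m$ species, without assuming SU($m$)-invariant hoppings or interactions.
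\end{abstract}

\maketitle

\section{Introduction}

Population imbalance is one of the main handles on an ultracold Fermi mixture. It competes with pairing, drives phase separation, and is expected to stabilize superfluids of FFLO type \cite{zwierlein,partridge,SR}. It is usually fixed while the gas is being prepared. A way to set it afterwards, in the lattice and without discarding atoms, would therefore be useful.

Lepori, Maraga, Celi, Dell'Anna and Trombettoni proposed to use a Rabi coupling for this purpose \cite{lepori}. If the Hamiltonian is invariant under spin rotations, a coupling $\Omega$ appears in the dressed basis as a difference $2\Omega$ of chemical potentials. They extended this mapping to modulated couplings and to several species coupled in pairs. Pairing in Rabi-coupled Fermi gases has been studied further in \cite{dellanna,bleu}. The mapping relates two Hamiltonians, and leaves open whether an isolated gas ever reaches the imbalanced equilibrium. In fact it does not, because the symmetry that makes the mapping exact also conserves the dressed populations.

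Two lines of research bear on what a driven gas can reach. The first is the control theory of finite fermionic systems \cite{oszmaniec,wei,kum,tang}. In particular, Hu \emph{et al.} proved that a Hubbard chain is universal under global controls that include the even and odd hoppings and the site energies \cite{hu}. Universality of a finite system does not by itself give a protocol that works in the thermodynamic limit. The second line concerns that limit, where restrictions of second-law type have been proved for operations of size-independent duration \cite{hokkyo,chiba}. Matching conversion theorems are known in the resource theory of thermodynamics \cite{sparaciari,sagawa}, but they allow unitaries that act on the whole system with no locality constraint.

In this paper we find the exact set of homogeneous states that can be reached with Rabi couplings, in a time independent of the size. The hopping and the interaction are never tuned, and there is no bath, measurement or single-site beam. Two fixed fields with adjustable amplitudes and phases are enough to reach every state permitted by the entropy, the particle number and the pseudospin symmetry. The result holds at any interaction strength and involves no mean-field approximation. It is an existence theorem, and the sequences it provides are not efficient.

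Several tools are borrowed. We use ensemble control \cite{li,lee}, dynamical decoupling \cite{viola}, the compression of a state into its typical subspace that underlies algorithmic cooling \cite{schumacher,schulman}, and canonical typicality \cite{popescu}. The main new steps are the Lie algebra generated by the Hubbard Hamiltonian and spin rotations, its realization on a macroscopic lattice by two fields, and a state conversion compatible with the pseudospin.

The paper is organized as follows. In Section \ref{two} we introduce the model, state the result for two species and prove that its conditions are necessary. Sufficiency is proved in Sections \ref{blocks} and \ref{conversion}. Section \ref{general} treats $m$ species and spin-dependent hoppings. In Section \ref{applications} we derive the consequences for chemical potentials and populations, and comment on the implementation. Section \ref{conclusions} contains our conclusions.

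\section{Two-species mixtures driven by two Rabi fields}
\label{two}

\subsection{Model and conserved quantities}

We consider fermions in the box $\Lambda=\{1,\dots,L\}^d$, with $\hbar=k_B=1$. At time $\tau$ the Hamiltonian is
\begin{align}
H(\tau)&=H_0+\sum_x\big[\Omega(x,\tau)\,c^\dagger_{x\up}c_{x\dn}+\mathrm{h.c.}\big],\label{H}\\
H_0&=-t\sum_{\langle x,y\rangle,\sigma}\big(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{h.c.}\big)-U\sum_x\big(n_{x\up}-\tfrac12\big)\big(n_{x\dn}-\tfrac12\big),
\end{align}
with $t>0$ and $U\neq0$ of either sign. We write $S^a_x=\frac12c^\dagger_x\sigma^ac_x$ for the spin, and $N_\pm$ for the populations of the dressed modes $(c_{x\up}\pm c_{x\dn})/\sqrt2$. For constant real $\Omega$ one has $H=H_0+\Omega(N_+-N_-)$, so that $\mu_\pm=\mu\mp\Omega$ \cite{lepori}.

Two elementary observations show that this is not yet a way to change the populations. If $\Omega(x,\tau)$ is real, then $H(\tau)$ commutes with $N_+-N_-$, whatever the dependence on $x$ and $\tau$. If $\Omega(x,\tau)$ is complex but uniform, the evolution is $e^{-i\tau H_0}$ followed by a global spin rotation. A rotation-invariant state then stays balanced in every basis (compare \cite{zwierlein03}).

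We therefore combine a uniform field with a running wave,
\beq
\Omega(x,\tau)=\Omega_1(\tau)+\Omega_2(\tau)\,e^{iq\cdot x}.
\label{fields}
\eeq
The wave vector is fixed once and for all. We only require $q\cdot x\notin2\pi\mathbb Z$ for every nonzero $x\in\mathbb Z^d$, which holds for almost every $q$. A \emph{protocol} is a pair of piecewise constant complex functions $\Omega_1,\Omega_2$ on a finite interval $[0,T]$.

No Rabi field breaks the pseudospin symmetry \cite{yang,moudgalya}. For a region $Q$ with $V$ sites and number operator $N_Q$, its generators are
\beq
\eta^+_Q=\sum_{x\in Q}(-1)^xc^\dagger_{x\up}c^\dagger_{x\dn},\qquad \eta^-_Q=(\eta^+_Q)^\dagger,\qquad \eta^z_Q=\tfrac12(N_Q-V).
\eeq
They commute with every $S^a_x$ and with the part $H_Q$ of $H_0$ contained in $Q$. A singly occupied site has pseudospin zero, while the empty and doubly occupied states form a doublet. The Fock space of $Q$ decomposes as
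\beq
\mathcal F_Q=\bigoplus_{j=0,\frac12,\dots,\frac V2}\mathcal M_j\otimes\mathbb C^{2j+1},
\label{decomp}
\eeq
where $j$ is the total pseudospin. We denote by $|j,\nu\rangle$ the eigenvectors of $\eta^z_Q$ in $\mathbb C^{2j+1}$.

\subsection{Main result}

A \emph{bulk state} is a translation-invariant state $\omega$ of the infinite lattice whose reduced density matrices $\omega_Q$ commute with $N_Q$. Superfluid order is allowed, and shows up in the pair correlations. We write $n(\omega)$, $e(\omega)$ and $s(\omega)$ for the particle number, the energy $H_0$ and the entropy per site. The von Neumann entropy $S$ is subadditive for these states. Its density $s(\omega)$ is the infimum of $S(\omega_Q)/V$ over cubes, and is concave and upper semicontinuous \cite{araki}. We call $\omega$ \emph{$\eta$-invariant} if every $\omega_Q$ commutes with $\eta^\pm_Q$.

The initial state must have well-defined macroscopic parameters. A bulk state with density $n$ and entropy $s$ per site is \emph{sharp} if, for every $\delta>0$ and all large cubes $Q$, each of the following holds with probability at least $1-\delta$:
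\begin{itemize}
\item[(a)] the state of $Q$ lies in a fixed subspace of dimension at most $e^{V(s+\delta)}$;
\item[(b)] $|N_Q-nV|\le\delta V$;
\item[(c)] $j\le V(\frac12|1-n|+\delta)$.
\end{itemize}
We show below that thermal states are sharp.

The gas starts in $\omega_\Lambda$ and evolves with (\ref{H}) and (\ref{fields}) into a state $\rho(T)$. We say that a bulk state $\omega'$ is \emph{reachable} from $\omega$ if, for every finite region $A$ and every $\epsilon>0$, there is a protocol independent of $L$ such that
\beq
\limsup_{L\to\infty}\frac1{L^d}\sum_{x:\,A+x\subset\Lambda}\big\|\rho(T)_{A+x}-\omega'_{A+x}\big\|_1\le\epsilon .
\label{reach}
\eeq
The sum stands outside the trace norm. Thus the target is reproduced locally at most positions, and not only on average.

\begin{theorem}
\label{main}
Let $\omega$ be a sharp bulk state with density $0<n<2$ and entropy $s$ per site. If $n=1$, assume that $\omega$ is $\eta$-invariant. A bulk state $\omega'$ is reachable from $\omega$ if and only if
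\beq
n(\omega')=n,\qquad s(\omega')\ge s,\qquad \omega'\ \text{is $\eta$-invariant in the case } n=1 .
\label{conditions}
\eeq
\end{theorem}

The assumption at $n=1$ is met by the limits of Gibbs states at $\mu=0$ on even tori. The proof of sufficiency uses the initial state only through its restriction to cubes of a fixed size. It therefore applies equally to periodic Gibbs states converging to $\omega$.

\subsection{Thermal states}
\label{thermal}

Let $\omega$ be an equilibrium state at $0<\beta<\infty$ and chemical potential $\mu$. This means that it maximizes $s-\beta(e-\mu n)$, the maximum being $p(\beta,\mu)=\lim V^{-1}\ln Z_Q$ \cite{araki}. Assume that $p$ is differentiable at $(\beta,\mu)$. This excludes only first-order transitions and, by convexity, holds almost everywhere. We claim that $\omega$ is sharp.

Let $G_Q=e^{-\beta(H_Q-\mu N_Q)}/Z_Q$. The relative entropy of $\omega_Q$ with respect to $G_Q$ is
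\beq
\mathcal D=-S(\omega_Q)+\beta\,\omega(H_Q-\mu N_Q)+\ln Z_Q=o(V).
\eeq
Monotonicity of the relative entropy gives $\omega(\Pi)\ln[1/\Tr G_Q\Pi]\le\mathcal D+\ln2$ for every projector $\Pi$. Hence an event that is exponentially rare in $G_Q$ has vanishing probability in $\omega$.

By differentiability and the Chernoff bound, deviations of $N_Q/V$ from $n$ and of $(H_Q-\mu N_Q)/V$ from $e-\mu n$ are exponentially rare. This proves (b). It also proves (a), because the number of levels of $H_Q-\mu N_Q$ below $V(e-\mu n+\delta)$ is at most $Z_Qe^{\beta V(e-\mu n+\delta)}=e^{V(s+\beta\delta)+o(V)}$. Within a pseudospin multiplet the Gibbs weight is monotonic in $\nu$, so the values $\nu=\pm j$ carry at least a fraction $1/(V+1)$ of it. The Gibbs probability of $j\ge J$ is then at most $V+1$ times that of $|\eta^z_Q|\ge J$, which proves (c).

For a state with $s=0$, property (a) follows from the Markov inequality for $-\ln\omega_Q$. Theorem \ref{main} thus covers also zero-entropy states obeying (b) and (c).

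\subsection{Necessity of the conditions}
\label{necessity}

Conservation of the particle number and (\ref{reach}) give $n(\omega')=n$. Next let $A$ be a cube. We apply subadditivity to a tiling of $\Lambda$ by translates of $A$, and average over the $|A|$ shifts of the tiling. Since the evolution is unitary,
\beq
L^ds\le S(\omega_\Lambda)=S(\rho(T))\le\frac1{|A|}\sum_{x:\,A+x\subset\Lambda}S\big(\rho(T)_{A+x}\big)+o(L^d).
\label{second}
\eeq
The entropy is uniformly continuous on the states of $A$. Letting $\epsilon\to0$ in (\ref{reach}) gives $s\le S(\omega'_A)/|A|$, hence $s\le s(\omega')$. Finally, an $\eta$-invariant state remains so during the evolution, and this property passes to its reduced density matrices and to their limits.

\section{Control of the dynamics inside blocks}
\label{blocks}

In this Section we show that the two fields can cut the lattice into equal blocks and apply to all of them almost any unitary that commutes with the pseudospin. Let $Q$ be a cube with $V\ge2$ sites, and let $Q^+$ be $Q$ enlarged by one layer of sites on every side. Referring to (\ref{decomp}), we call a unitary \emph{allowed} if
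\beq
W=\bigoplus_jW_j\otimes1,\qquad W_j\in\mathrm{SU}(\mathcal M_j),\qquad W_j=1\ \text{ for } j>\tfrac V2-1 .
\label{allowed}
\eeq

\begin{proposition}
\label{propblock}
For every $\epsilon>0$ there is a set $X\subset\mathbb Z^d$ such that the cubes $Q^++x$, $x\in X$, are disjoint and cover a fraction at least $1-\epsilon$ of the lattice, and such that the following holds. For every allowed $W$ there is a protocol that applies the translate of $W$ to the state of each block $Q+x$ with $x\in X$ and $Q^++x\subset\Lambda$, up to an error $\epsilon$ in trace norm. The protocol is the same for all $L$ and for all initial states commuting with the particle number.
\end{proposition}

\subsection{Patterns of spin rotations}

If $H_0$ is neglected, a sequence of fields (\ref{fields}) rotates the spin at $x$ by $g(q\cdot x)$, where $g(\theta)$ is a continuous function from the circle to SU(2). By increasing the amplitudes, the same $g$ is obtained in an arbitrarily short time. We call such a sequence a pulse.

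As in ensemble control \cite{li}, consider the continuous functions $\mathbf f(\theta)\in\mathbb R^3$ for which $e^{i\lambda\mathbf f\cdot\boldsymbol\sigma}$ is a uniform limit of pulses for all real $\lambda$. By the Trotter and commutator product formulas, they form a closed linear space that is stable under the vector product. This space contains the constants $\mathbf e_1,\mathbf e_2$ and the function $(\cos\theta,-\sin\theta,0)$. Vector products give $\cos\theta\,\mathbf e_a$ and $\sin\theta\,\mathbf e_a$ for all $a$, and then all trigonometric polynomials. The space therefore contains every continuous $\mathbf f$.

The maps $\theta\mapsto\theta+q\cdot y$ define a free, measure-preserving action of $\mathbb Z^d$ on the circle. The Rokhlin lemma for such actions \cite{rokhlin} gives a measurable set $I$ whose translates $I+q\cdot y$, $y\in Q^+$, are disjoint and cover a fraction larger than $1-\epsilon$ of the circle. Passing to a compact subset and thickening it slightly, we may take $I$ to be a finite union of closed arcs. We set
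\beq
X=\{x\in\mathbb Z^d:\ q\cdot x\in I \bmod 2\pi\}.
\eeq
The cubes $Q^++x$ are then disjoint. By Weyl equidistribution $X$ has density $|I|/2\pi$, so they cover the required fraction of the lattice.

Any pattern of rotations $(g_y)_{y\in Q^+}$ is produced in all these cubes by a continuous $\mathbf f$ that is constant on each of the disjoint closed sets $I+q\cdot y$. Restoring $H_0$ during a pulse of duration $\tau_p$ changes the evolution of an even operator $O$ supported in one cube by at most $\mathrm{const}\,\tau_p\|O\|$. This follows from the Duhamel formula, because on-site rotations preserve the support of $O$, which meets a bounded number of terms of $H_0$. Here and in the next subsection constants depend only on $Q$, $t$ and $U$. Thus every pattern can be applied to such operators with an error $\epsilon_p\|O\|$, where $\epsilon_p$ is as small as we wish, uniformly in $x\in X$ and $L$.

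\subsection{Decoupling of the blocks}

Let $H_\partial$ be the hopping across the boundary of a block, which we call $Q$. The pattern with $g_y=-1$ in $Q$ and $g_y=1$ in $Q^+\setminus Q$ is a $2\pi$ spin rotation of the block, and acts as $(-1)^{N_Q}$. It reverses $H_\partial$ and commutes with even operators in $Q$.

Consider the echo made of a free evolution for a time $\tau'$, this pulse, and a second free evolution for a time $\tau'$. In the Heisenberg picture, an even operator $O$ in $Q$ undergoes
\beq
O\ \to\ O+i\tau'[H_Q+H_\partial,O]\ \to\ O+i\tau'[H_Q-H_\partial,O]\ \to\ O+2i\tau'[H_Q,O].
\eeq
All the displayed operators are supported in $Q^+$. The Taylor remainders are bounded by double commutators with $H_0$, which are local. Hence the echo maps $O$ to $e^{2i\tau'H_Q}Oe^{-2i\tau'H_Q}$ up to an error $\mathrm{const}\,(\tau'^2+\epsilon_p)\|O\|$.

This approximant is again an even operator in $Q$, and the true evolution preserves norms. The errors of successive echoes therefore add. Taking first $\tau'$ and then $\epsilon_p/\tau'$ small, we realize $e^{-i\tau H_Q}$ for any $\tau\ge0$ with arbitrary accuracy, uniformly in $L$.

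The same is true of any finite product of these evolutions and of on-site rotations in $Q$. The closure of the set of such products is a closed subsemigroup of a compact group, and so it is a group. It contains the exponentials of the real Lie algebra generated by $iH_Q$ and the $iS^a_y$.

\subsection{The Lie algebra of a block}
\label{lie}

Let $\g$ be the complex Lie algebra generated by $H_Q$ and the $S^a_y$, $y\in Q$. It is closed under adjoints, and its anti-Hermitian part is the real algebra above. Its elements commute with the pseudospin, so we regard them as operators on $\bigoplus_j\mathcal M_j$. Proposition \ref{propblock} follows once we show that
\beq
\mathfrak{sl}(\mathcal M_j)\subset\g\qquad\text{for all } j\le\tfrac V2-1,
\label{sl}
\eeq
where operators on a subspace are extended by zero. We proceed in four steps.

\emph{Quadratic operators.} The map $\mathcal C_x=\sum_a[S^a_x,[S^a_x,\,\cdot\,]]$ multiplies by $3/4$ the hopping terms that touch $x$, and annihilates the other terms of $H_Q$. Applying $\mathcal C_x\mathcal C_y$ isolates the hopping on one bond. Subtracting all the hoppings, we find that $\g$ contains, up to an additive constant,
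\beq
D=\sum_{x\in Q}P_x,\qquad P_x=4(S^z_x)^2 ,
\eeq
where $P_x$ projects on single occupancy. Here we used $U\ne0$.

Set $b_x=c_x$ on even sites and $b_x=ic_x$ on odd sites. Then $\eta^+_Q=\sum_xb^\dagger_{x\up}b^\dagger_{x\dn}$, and the hopping on a bond is proportional to $b^\dagger_xb_y-b^\dagger_yb_x$, summed over spin. Commutators give this operator for all pairs $x\neq y$, and then $b^\dagger_x\sigma^ab_y+b^\dagger_y\sigma^ab_x$. Together with the $S^a_x$, these operators span the algebra $\mathfrak{sp}(2V,\mathbb C)$ that preserves the symplectic form defined by $\eta^+_Q$. The space $\mathcal M_j$ is the kernel of the contraction $\eta^-_Q$ on the states with $V-2j$ particles. This kernel is an irreducible representation of $\mathfrak{sp}(2V,\mathbb C)$ (Theorem 17.5 of \cite{fulton}). Hence $\g$ acts irreducibly on each $\mathcal M_j$.

\emph{Products of spins.} The operator $F=b^\dagger_{x\up}b_{y\dn}+b^\dagger_{y\up}b_{x\dn}$ belongs to $\g$, and raises both $S^z_x$ and $S^z_y$ by $1/2$. Thus $[F,[F,D]]$, which is supported on $x$ and $y$, is a multiple of $S^+_xS^+_y$. Evaluating it on $|\!\dn,\dn\rangle$ and using $F^2=-2S^+_xS^+_y$, we get
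\beq
[F,[F,D]]=-8\,S^+_xS^+_y .
\eeq
By on-site rotations, $S^a_xS^b_y\in\g$ for all $a,b$ and $x\ne y$.

Fix $x$, and consider the even operators $O$ on the other sites such that $S^a_xO\in\g$ for all $a$. They form a linear space containing $1$ and all the $S^b_y$. This space is closed under anticommutators, since
\beq
[S^1_xO,\,S^2_xO']=\tfrac i2\,S^3_x\,(OO'+O'O).
\eeq
It therefore contains the $P_y$, and all products of the operators $1,P_y,S^b_y$ on distinct sites. Now choose a set $Y\subset Q$ of $k\ge2$ sites, and a traceless operator $M$ on their $k$ spins, extended by zero unless all of them are singly occupied. Expanding $M$ in Pauli strings gives
\beq
M\prod_{y\in Q\setminus Y}(1-P_y)\ \in\ \g .
\label{seed}
\eeq

\emph{Enlargement of a subspace.} We use an argument of a type familiar from the theory of symmetric circuits \cite{marvian}. Suppose that $\mathfrak{sl}(\mathcal A)\subset\g$ for some $\mathcal A\subset\mathcal M_j$ with $\dim\mathcal A\ge3$. If $\mathcal A\neq\mathcal M_j$, irreducibility gives an element of $\g$ that does not preserve $\mathcal A$.

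Under commutation with $\mathfrak{sl}(\mathcal A)$, the operators on $\bigoplus_j\mathcal M_j$ split into copies of four inequivalent representations: the trivial one, the adjoint one, $\mathcal A$ and its dual. The copies of the dual make up the maps from $\mathcal A$ to $\mathcal A^\perp$. Since $\g$ is an invariant subspace, it contains a nonzero map of this kind. It then contains all $|v\rangle\langle a|$, $a\in\mathcal A$, for some nonzero $v\in\mathcal M_j$ orthogonal to $\mathcal A$. These operators and their adjoints generate $\mathfrak{sl}(\mathcal A\oplus\mathbb Cv)$. Iterating, we obtain $\mathfrak{sl}(\mathcal M_j)\subset\g$.

\emph{Induction on $j$.} Let $k=V-2j\ge2$, and assume (\ref{sl}) for all $j'<j$, which is an empty assumption for $j=0$. The operator (\ref{seed}) acts as $M\otimes1$ on $k$ spins and $2j$ pseudospin doublets, and vanishes on all other states. It is therefore zero on $\mathcal M_{j'}$ for $j'>j$, and traceless on $\mathcal M_{j'}$ for $j'<j$. The latter components can be subtracted, by the induction hypothesis. The maximal pseudospin $j$ occurs once among $2j$ doublets, so what remains is $M$ acting on a subspace $\mathcal A\subset\mathcal M_j$ of dimension $2^k\ge4$. The previous step gives (\ref{sl}) for $j$. This proves Proposition \ref{propblock}.

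\section{Conversion of the state of a block}
\label{conversion}

In this Section we construct the unitary $W$. The idea is to compress the initial state into a subspace in which most vectors look locally like $\omega'$. This has to be done without changing $j$ or $\nu$.

\begin{proposition}
\label{propconv}
Let $\omega$ and $\omega'$ be as in Theorem \ref{main}, and assume (\ref{conditions}). Given $A$ and $\epsilon>0$, for every sufficiently large cube $B$, and every sufficiently large cube $Q$ tiled by translates of $B$, there is an allowed $W$ such that
\beq
\frac1V\sum_{x:\,A+x\subset Q}\big\|(W\omega_QW^\dagger)_{A+x}-\omega'_{A+x}\big\|_1\le\epsilon .
\eeq
\end{proposition}

It is enough to prove this with a fixed multiple of $\epsilon$ on the right. A pseudospin rotation by $\pi$ commutes with the dynamics and exchanges $n$ with $2-n$, so we assume $n\le1$.

We may also assume $s'\equiv s(\omega')>s$. Indeed, let $\omega_\infty$ be the product state in which each mode is occupied with probability $n/2$. It is the only bulk state of maximal entropy at density $n$, and is $\eta$-invariant for $n=1$. If $\omega=\omega_\infty$, then $\omega'=\omega_\infty$ and we take $W=1$. Otherwise we add to $\omega'$ a small admixture of $\omega_\infty$, and use the concavity of the entropy.

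We take $B$ so large that all but a fraction $\epsilon$ of the translates of $A$ lie in a single tile. We then fix $0<\gamma<\epsilon$ with $(1-\gamma)s'>s$. Next we choose $\delta>0$ small in terms of all these data, and finally $V$ large. The block is divided into a core $C$, made of $K$ tiles with $|C|/V\to1-\gamma$, and a buffer $C'=Q\setminus C$. Below, $c>0$ denotes constants independent of $V$.

\subsection{A target subspace in the core}

Let $\zeta$ be the product of the states $\omega'_B$ over the $K$ tiles, so that $S(\zeta)\ge|C|s'$. Let $\zeta_g$ be its image under the pseudospin rotation $g$. It is again a product state. By Schur's lemma the Haar average has the form
\beq
\bar\zeta=\int dg\,\zeta_g=\bigoplus_j\chi_j\otimes1 .
\eeq
In $\zeta$ the pseudospin has mean $(0,0,-\frac12(1-n)|C|)$, and its components have variance $O(V)$. With probability tending to one, in $\zeta$ and hence in $\bar\zeta$, the value of $j$ is within $\delta V$ of $\frac12(1-n)|C|$.

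The eigenvalues of $\bar\zeta$ below $e^{-2V}$ have total weight at most $4^Ve^{-2V}\to0$. We group the others according to $j$ and to the integer part of their logarithm, which gives $O(V^2)$ groups. One of them has weight at least $cV^{-2}$ and a pseudospin $j_0$ with $|j_0-\frac12(1-n)|C||\le\delta V$. Let $\mathcal N$ be the corresponding spectral subspace of $\chi_{j_0}$, and let $\pi$ be the maximally mixed state on $\mathcal N$. The eigenvalues in a group differ by a factor at most $e$, and $2j_0+1\le V+1$. Therefore
\beq
\varrho_{\nu_0}\equiv\pi\otimes|j_0,\nu_0\rangle\langle j_0,\nu_0|\ \le\ c^{-1}V^3\,\bar\zeta\qquad\text{for every }\nu_0 .
\label{dom}
\eeq
An event that is exponentially rare in all the $\zeta_g$, uniformly in $g$, is thus exponentially rare in $\varrho_{\nu_0}$. We use this twice, together with Hoeffding's inequality for sums of bounded independent variables \cite{hoeffding}.

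First, $\mathcal N$ is large. The eigenvalues of $\zeta_g$ above $e^{-S(\zeta)+\delta V}$ have total weight at most $e^{-cV}$. The support of $\varrho_{\nu_0}$ then has probability at most $e^{-S(\zeta)+\delta V}\dim\mathcal N+e^{-cV}$ in $\zeta_g$. Comparison with (\ref{dom}) gives, for small $\delta$ and large $V$,
\beq
\dim\mathcal N\ \ge\ e^{|C|s'-2\delta V}\ \ge\ (V+1)\,e^{V(s+\delta)} .
\label{dim}
\eeq

Second, $\varrho_{\nu_0}$ looks locally like $\omega'$, provided that $\nu_0$ is \emph{admissible}. For $n<1$ this means that $N_C=|C|+2\nu_0$ satisfies
\beq
\big|N_C-n|C|\big|\le6\delta V .
\label{adm}
\eeq
For $n=1$ every $\nu_0$ is admissible. To see it, take Hermitian number-conserving operators $O_i$ on the tiles, with $\|O_i\|\le1$, and set $\bar O=K^{-1}\sum_i[O_i-\omega'(O_i)]$. This operator commutes with $N_C$. Let $\Theta$ be the event that $|\bar O|>\epsilon$ and, if $n<1$, that (\ref{adm}) holds.

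We claim that $\Theta$ has probability at most $e^{-cV}$ in $\zeta_g$, uniformly in $g$ and in the $O_i$. For $n=1$ this is Hoeffding's inequality, because $\zeta_g=\zeta$. For $n<1$, let $\vartheta\in[0,\pi]$ be the angle by which $g$ tilts the $z$ axis. Since $\zeta$ is invariant under rotations about this axis, each factor of $\zeta_g$ is within $|B|\vartheta$ of $\omega'_B$ in trace norm. If $|B|\vartheta\le\epsilon/2$, then $|\bar O|>\epsilon$ is exponentially rare. Otherwise we note that the mean of $N_C$ in $\zeta_g$ is
\beq
n|C|+(1-n)(1-\cos\vartheta)|C| ,
\eeq
which exceeds $n|C|+7\delta V$ if $\delta$ was chosen small enough. In that case (\ref{adm}) is exponentially rare. This proves the claim.

By (\ref{dom}), $|\Tr\varrho_{\nu_0}\bar O|\le\epsilon+o(1)$ for admissible $\nu_0$. We choose for $O_i$ the sign of $(\varrho_{\nu_0})_i-\omega'_B$, where the index $i$ denotes the restriction to the $i$th tile. For large $V$ we obtain
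\beq
\frac1K\sum_{i=1}^K\big\|(\varrho_{\nu_0})_i-\omega'_B\big\|_1\le2\epsilon .
\label{local}
\eeq

\subsection{Matching the quantum numbers}

By (b), (c) and $j\ge|\nu|$, the initial state of $Q$ lies with probability at least $1-2\delta$ in the window
\beq
\big|j-\tfrac12(1-n)V\big|\le\delta V,\qquad j+\nu\le2\delta V .
\label{window}
\eeq
For each $j$ in this window we choose one multiplet of the buffer, with pseudospin
\beq
j'=j-j_0\quad(n<1),\qquad\qquad j'=j+j_0\quad(n=1).
\eeq
In both cases $j'$ is within $2\delta V$ of $\frac12(1-n)|C'|$, and for small $\delta$ it lies in $[0,|C'|/2]$. Such a multiplet therefore exists. Coupling $j_0$ and $j'$ to total pseudospin $j$ identifies $\mathcal N$ with a subspace $\mathcal N_j\subset\mathcal M_j$ of the whole block. Let $\pi_j$ be the maximally mixed state on $\mathcal N_j$.

The restriction of $\pi_j\otimes|j,\nu\rangle\langle j,\nu|$ to the core is a mixture of the states $\varrho_{\nu_0}$. If $(j,\nu)$ is in the window, only admissible $\nu_0$ occur. Indeed, for $n<1$ we have $j=j_0+j'$, so that $0\le j_0+\nu_0\le j+\nu\le2\delta V$, and this implies (\ref{adm}). Hence (\ref{local}) holds for all these states and for their mixtures.

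\subsection{Compression and choice of the unitary}

Let $\mathcal T_j\subset\mathcal M_j$ be spanned by the components $\langle j,\nu|\psi\rangle$, for all $\nu$ and all $\psi$ in the subspace of (a). By (\ref{dim}), $\dim\mathcal T_j\le\dim\mathcal N_j$. Let $\Pi$ project on the sum of the spaces $\mathcal T_j\otimes|j,\nu\rangle$ over the window. Then $\omega(\Pi)\ge1-3\delta$. The state $\tilde\rho=\Pi\omega_Q\Pi/\omega(\Pi)$ commutes with $N_Q$, and differs from $\omega_Q$ by $O(\sqrt\delta)$ in trace norm.

For $j$ in the window, choose $v_j\in\mathrm{SU}(\mathcal M_j)$ mapping $\mathcal T_j$ into $\mathcal N_j$. Set $W_j=w_jv_j$, where the $w_j$ are independent Haar-random elements of $\mathrm{SU}(\mathcal N_j)$, acting as the identity on $\mathcal N_j^\perp$. For the other $j$ set $W_j=1$. Since $n>0$, the window satisfies $j\le V/2-1$, and $W$ is allowed.

The average over the $w_j$ removes the coherences between different $j$. There are none between different $\nu$, since $\tilde\rho$ commutes with $N_Q$. Thus
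\beq
\mathbb E\,W\tilde\rho W^\dagger=\sum_{j,\nu}p_{j\nu}\ \pi_j\otimes|j,\nu\rangle\langle j,\nu| ,
\eeq
with probabilities $p_{j\nu}$ supported in the window. This average satisfies (\ref{local}).

To pass to a single $W$ we use concentration of measure, as in \cite{popescu}. A real $\lambda$-Lipschitz function on a product of groups $\mathrm{SU}(R)$, with the Hilbert--Schmidt metric, deviates from its mean by more than $\kappa$ with probability at most $2e^{-(R-2)\kappa^2/24\lambda^2}$ (Theorem 5.17 of \cite{meckes}). For Hermitian $O$ with $\|O\|\le1$, the function $\Tr OW\tilde\rho W^\dagger$ of the $w_j$ is $2$-Lipschitz. The states of all the tiles are determined by $O(V)$ such functions, while $R=\dim\mathcal N$ is exponentially large in $V$. Hence there is one $W$ for which the state of every tile is within $\epsilon$ of its average.

For this $W$, the mean distance between $(W\omega_QW^\dagger)_i$ and $\omega'_B$ is at most $3\epsilon+O(\sqrt\delta)$. The translates of $A$ that are not contained in a tile of the core are a fraction $O(\epsilon)$, and each contributes at most $2$. This proves Proposition \ref{propconv}.

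We can now complete the proof of Theorem \ref{main}. Take $Q$ in Proposition \ref{propconv} so large that $V/|Q^+|\ge1-\epsilon$, and apply $W$ by means of Proposition \ref{propblock}. By translation invariance all the blocks start in the same state. They cover all but a fraction $O(\epsilon)$ of the lattice, so (\ref{reach}) holds with a fixed multiple of $\epsilon$ on the right.

\section{Generalization to $m$ species}
\label{general}

The mapping of \cite{lepori} requires interactions that are invariant under the Rabi rotations. The present method does not. Consider
\beq
H_0=-\sum_{\langle x,y\rangle}\sum_{a=1}^mt_a\big(c^\dagger_{xa}c_{ya}+\mathrm{h.c.}\big)+\sum_x\sum_{a<b}U_{ab}\,n_{xa}n_{xb},
\label{Hm}
\eeq
with real $t_a$ and $U_{ab}$. We allow a uniform complex coupling on each transition $a\leftrightarrow a+1$, and one running wave on the transition $1\leftrightarrow2$. Sharpness now means (a) and (b) only, and it holds for thermal states as in Section \ref{thermal}.

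\begin{theorem}
\label{mainm}
Assume that some $U_{ab}$ is nonzero. Assume also that either $m\ge3$ and some $t_a$ is nonzero, or $m=2$ and $t_1^2\ne t_2^2$. Let $\omega$ be sharp, with $0<n(\omega)<m$. A bulk state $\omega'$ is reachable from $\omega$ if and only if $n(\omega')=n(\omega)$ and $s(\omega')\ge s(\omega)$.
\end{theorem}

The case $m=2$ covers the spin-dependent tunneling that was proposed for future study in \cite{lepori}. Necessity is proved as before. For sufficiency we go through the steps that change.

\emph{Pulses and decoupling.} The uniform couplings generate $\mathfrak{su}(m)$. The matrices $M$ for which $M\cos\theta$ and $M\sin\theta$ can be generated form an ideal, which is nonzero by the two-level calculation. Since $\mathfrak{su}(m)$ is simple, all patterns of SU($m$) rotations are available. The echo now consists of $m$ free evolutions separated by pulses $e^{2\pi iN_Q/m}$, which belong to the center of SU($m$) on each site. The boundary hopping is multiplied in turn by all the $m$th roots of unity, and cancels at first order. The error estimate is unchanged for operators commuting with $N_Q$, and these determine the state of the block.

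\emph{Quadratic operators.} The product of the Casimir maps of two neighboring sites again isolates the hopping on their bond. For $m\ge3$, the operators $c^\dagger_{xa}c_{yb}$ and their adjoints span two inequivalent irreducible representations of the on-site rotations, so both lie in $\g$. For $m=2$, the part of the hopping that raises $S^z_x$ and lowers $S^z_y$ is proportional to
\beq
t_1\,c^\dagger_{x1}c_{y1}+t_2\,c^\dagger_{y2}c_{x2} .
\eeq
If both spins are flipped first, we get the same expression with $t_1$ and $t_2$ exchanged. For $t_1^2\neq t_2^2$ the two terms can be separated, and rotations give all $c^\dagger_{xa}c_{yb}$. In both cases $\g$ contains $c^\dagger_kc_l$ for any two distinct modes $k,l$ of the block. It also contains the interaction $D$ of (\ref{Hm}).

\emph{The full algebra.} Let $k,p$ be modes on one site with interaction $U_{kp}\ne0$, and let $l,r$ be modes on two further sites. Then
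\beq
\big[[D,c^\dagger_kc_l],c^\dagger_pc_r\big]=U_{kp}\,c^\dagger_pc_r\,c^\dagger_kc_l .
\eeq
The quadratic operators generate all permutations of the modes, up to phases. Hence $c^\dagger_pc_rc^\dagger_kc_l\in\g$ for any four distinct modes. A commutator with $c^\dagger_rc_p$ gives $(n_p-n_r)c^\dagger_kc_l\in\g$.

Fix $k$ and $l$, and consider the real functions $f$ of the other occupation numbers for which $fc^\dagger_kc_l\in\g$. They form an algebra, because
\beq
\big[[fc^\dagger_kc_l,\,f'c^\dagger_lc_k],\,c^\dagger_kc_l\big]=2ff'\,c^\dagger_kc_l .
\eeq
This algebra contains $1$ and all the differences $n_p-n_r$. These separate all configurations, except the empty one from the full one. It therefore contains the indicator function of every other configuration. For $2\le N\le mV-2$, we obtain in $\g$ the matrix unit between any two $N$-particle configurations that differ by moving one particle. These generate the full algebra $\mathfrak{sl}$ of each such $N$-particle space separately. (For universality at a single value of $N$, see \cite{oszmaniec}.)

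\emph{Conversion.} In Section \ref{conversion} we replace the $\mathcal M_j$ by the $N$-particle spaces, and take $\bar\zeta=\zeta$, discarding eigenvalues below $e^{-mV}$. The subspace $\mathcal N$ has a particle number $N_0$ within $\delta V$ of $n|C|$. The event $\Theta$ is just $|\bar O|>\epsilon$. The window is $|N-nV|\le\delta V$, and the buffer is put in any state with $N-N_0$ particles, which exists for small $\delta$. The rest of the argument is unchanged, and Theorem \ref{mainm} follows.

\section{Applications}
\label{applications}

In this Section the initial state satisfies the assumptions of Theorem \ref{main}, and has density $n$ and entropy $s$ per site. We write $n_\pm$ for the dressed densities and $h(u)=-u\ln u-(1-u)\ln(1-u)$.

\subsection{Chemical potentials and minimal work}

For any real $\Omega$, define
\beq
E_\Omega(s,n)=\min\big\{e(\omega')+\Omega\,[n_+(\omega')-n_-(\omega')]\ :\ n(\omega')=n,\ s(\omega')\ge s\big\},
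\eeq
where $\omega'$ runs over bulk states. The minimum is attained, by compactness and upper semicontinuity of the entropy. For $n=1$ we average a minimizer over the pseudospin rotations. This preserves the energy and the populations, and does not lower the entropy. In all cases there is thus a reachable minimizer.

The function $E_\Omega$ is convex, and nondecreasing in $s$. For $s<2h(n/2)$ it has a subgradient $(1/\beta',\mu')$, with $0<\beta'\le\infty$. The minimizer then also minimizes
\beq
e-(\mu'-\Omega)\,n_+-(\mu'+\Omega)\,n_--s/\beta'
\eeq
over all bulk states. In other words, \emph{for every $\Omega$ the gas can be driven into an equilibrium state of the interacting mixture with chemical potentials $\mu_\pm=\mu'\mp\Omega$.} No assumption is needed on the phase of this state, which may be normal, paired or phase separated.

If the constant coupling $\Omega$ is switched on at the end, the work per site spent in the process can be made arbitrarily close to $E_\Omega(s,n)-e(\omega)$. No protocol does better, because by concavity (\ref{second}) constrains also the spatial average of the final state. With Theorem \ref{mainm} the same argument gives arbitrary differences $\mu_a-\mu_b$, for any number of species.

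\subsection{Largest imbalance}

Subadditivity over the modes gives $s(\omega')\le h(n_+)+h(n_-)$, with equality for a product state. For $n=1$ this product state is $\eta$-invariant, since empty and doubly occupied sites have the same weight $n_+n_-$. The reachable populations are therefore exactly those with
\beq
n_++n_-=n,\qquad h(n_+)+h(n_-)\ge s .
\label{pop}
\eeq
The interaction and the dimension enter only through $s$. For $n\le1$, full polarization is reachable if and only if $s\le h(n)$. At $n=1/2$ this is an entropy per particle of $2\ln2\simeq1.39$. Under the assumptions of Theorem \ref{mainm}, the conditions become $\sum_an_a=n$ and $\sum_ah(n_a)\ge s$.

\subsection{Time and spatial modulations}

Let $\omega_1,\dots,\omega_R$ satisfy (\ref{conditions}). Proposition \ref{propconv} gives unitaries $W^{(1)},\dots,W^{(R)}$ on a common block. Applying $W^{(1)}$, then $W^{(2)}W^{(1)\dagger}$, and so on, takes the gas through these states at successive times. Each entropy needs only to be at least the initial one, so an imbalance can be switched on and off repeatedly.

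For $n\ne1$, the proof in Section \ref{conversion} never uses that the factors of $\zeta$ are equal. One may divide the core into $R$ equal slabs and prepare a different bulk state in each. It is enough that their mean density is $n$ and their mean entropy is at least $s$. This gives a spatial profile of populations, repeated from block to block.

\subsection{Comments on the experimental implementation}

The duration and the peak amplitude of our protocols are independent of $L$, but we have no useful bound on them as $\epsilon\to0$. In an optical lattice the amplitudes must stay below the band gap, and this will limit the accuracy. There is a simple lower bound on the duration. Rabi fields only rotate the local polarization $\langle c^\dagger_x\boldsymbol\sigma c_x\rangle$, and each bond changes its length at a rate at most $2t$. Starting from a rotation-invariant state, one thus needs $T\ge|n_+-n_-|/4dt$.

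A finite imbalance does not require a long sequence. Suppose that the initial state is invariant under spin rotations and lattice symmetries. Then $\langle c^\dagger_{x\sigma}c_{y\sigma'}\rangle=\xi\,\delta_{\sigma\sigma'}$ on every bond, with $\xi$ real, and the kinetic energy per site is $-4dt\xi$. A fast Raman $\pi/2$ pulse applies $g_x=(1-i\,\mathbf u_x\cdot\boldsymbol\sigma)/\sqrt2$, with $\mathbf u_x=(\cos q\cdot x,-\sin q\cdot x,0)$. Immediately afterwards, at a bulk site with neighbors $y$,
\beq
\frac{d}{d\tau}\langle c^\dagger_x\boldsymbol\sigma c_x\rangle=-it\xi\sum_{y}\Tr\big[\boldsymbol\sigma\,(g_xg_y^\dagger-g_yg_x^\dagger)\big]=-4t\xi\sum_{i=1}^d(1-\cos q_i)\,\mathbf u_x .
\eeq
After a time $\tau$, a second Raman $\pi/2$ pulse in quadrature turns every $\mathbf u_x$ to the $z$ axis. An rf $\pi/2$ pulse then turns it to the dressed axis. These three pulses produce
\beq
|n_+-n_-|=4t|\xi|\,\tau\sum_{i=1}^d(1-\cos q_i)+O(\tau^2),
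\eeq
for any $U$, with a remainder uniform in $L$. The mechanism is related to the conversion of singlets into triplets by a field gradient \cite{trotzky}.

The interaction is nevertheless essential for Theorem \ref{main}. At $U=0$ the evolution preserves Wick's theorem, so only Gaussian states are reachable from a thermal one.

\section{Conclusions}
\label{conclusions}

We have characterized the homogeneous states of a lattice Fermi mixture that can be prepared by Rabi couplings. A coupling of fixed phase defines effective chemical potentials but leaves the dressed populations frozen. With a uniform field and one incommensurate running wave, the only remaining constraints are the particle number, the second law and, for the symmetric two-species model at half filling, the pseudospin symmetry. Every difference of chemical potentials can then be realized at the thermodynamic work cost, in a time independent of the size. The same holds for $m$ species with nonsymmetric hoppings and interactions.

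Three questions are left open. The first is how close to (\ref{pop}) one can get with short sequences of bounded amplitude. The second is the effect of a trap, which breaks both translation invariance and the pseudospin symmetry. The third is the bosonic case, where the unbounded occupation numbers prevent a direct use of our estimates.

\end{document}
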